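\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\PP{\mathbb P}\def\QQ{\mathbb Q}\def\EE{\mathbb E}
\def\HH{\mathbb H}\def\RR{\mathbb R}\def\DD{\mathbb D}
\def\cE{\mathcal E}\def\cF{\mathcal F}\def\cH{\mathcal H}
\def\Z{\mathrm Z}\def\Od{\Omega^\delta}\def\dd{\mathrm d}
\def\Im{\operatorname{Im}}\def\Re{\operatorname{Re}}

\begin{document}

\title[Massive SLE(2) in arbitrary domains]{Massive loop-erased random walks and massive SLE(2) in arbitrary simply connected domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Makarov--Smirnov and Chelkak--Wan showed that, in a bounded domain, the massive loop-erased random walk converges to a curve whose law is absolutely continuous with respect to SLE(2). We treat all simply connected domains and all pairs of prime ends. The curves converge whenever the normalized massive Poisson kernels at the two endpoints do, and the limit is a massive SLE(2) determined by the limits of these kernels. If an explicit integral over the domain is finite, the limit is unique and its law is equivalent to that of SLE(2). If the integral is infinite, every limit is singular with respect to SLE(2).
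\end{abstract}

\maketitle

\section{Introduction}

The loop-erased random walk (LERW) is the simple path that remains when the loops of a random walk are deleted as they appear. Lawler, Schramm and Werner~\cite{LSW} proved that in a simply connected planar domain it converges to radial SLE(2). The chordal version is due to Zhan~\cite{Zh}, and other planar graphs are treated in~\cite{YY}. The limit is conformally invariant, so the size of the domain plays no role.

Size does matter for the \emph{massive} LERW (mLERW) of Makarov and Smirnov~\cite{MS}. Here the walk on $\delta\mathbb Z^2$ is killed with probability $\frac14m^2\delta^2$ at each step and is conditioned to reach its target alive. (The factor $\frac14$ makes the limiting equation read $\Delta h=m^2h$.) The following result was sketched in~\cite{MS} and proved by Chelkak and Wan~\cite[Theorem~1.1]{CW}. Suppose that the domain is bounded and that the endpoints are degenerate prime ends, closely approximated in the sense of~\cite{Kar}. Then mLERW converges to a Loewner evolution with an explicit drift, called mSLE(2), whose law is equivalent to that of SLE(2). The proof rests on the bound $\exp(Cm^2\operatorname{diam}^2)$ for the density of mLERW with respect to LERW.

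Later work has stayed in bounded domains. Berestycki and Haunschmid-Sibitz \cite{BHS} and Rey~\cite{Rey} allow variable masses and other graphs in the radial setting. Berestycki and Sauzedde~\cite{BS} recover killed Brownian motion from mSLE(2) by adding loops. Cai, Li, Shiraishi and Xia~\cite{CLSX} reverse the sign of $m^2$ and find a threshold for mutual absolute continuity in the disc. For $\kappa=4$, Papon~\cite{Pap} notes that unbounded domains can be included if the mass is transported conformally from a bounded one.

We remove all assumptions on the domain and on the endpoints, and determine exactly when absolute continuity survives. Let $\Omega\ne\mathbb C$ be simply connected and let $a\ne b$ be prime ends. Fix a conformal map $\phi:\Omega\to\HH$ with $\phi(a)=0$ and $\phi(b)=\infty$. Put $f=\phi^{-1}$ and $o=f(i)$. We say that bounded lattice domains $(\Od;a^\delta,b^\delta)$ converge to $(\Omega;a,b)$ if they have uniformizations $\phi^\delta$ of the same kind with $(\phi^\delta)^{-1}\to f$ locally uniformly. Curves are mapped to $\HH$ and compared in the uniform spherical metric, up to reparametrization.

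Let $h_b^\delta$ be the partition function of massive walks ending at $b^\delta$, viewed as a function of the starting point and normalized to be $1$ at $o$. These functions have subsequential limits (Lemma~\ref{lem:K}). The limits lie in the set $\cH_b$ of positive solutions of $\Delta h=m^2h$ such that $h(o)=1$ and $h\circ f$ vanishes continuously on $\RR$. We define $h_a^\delta$ and $\cH_a$ symmetrically.

Let $\gamma$ be a simple curve from $a$ with driving term $\xi_t$. Put $\Omega_t=\Omega\smallsetminus\gamma[0,t]$, and let $\phi_t=g_t\circ\phi-\xi_t$ be the centered Loewner chart. For $h\in\cH_b$, let $h_t$ be the solution in $\Omega_t$ that has zero boundary values away from $b$ and for which $h-h_t$ is bounded. Set
\begin{equation}\label{eq:lambda}
\lambda_t=\lim_{r\to0}\ \frac2r\cdot\frac{\int_0^\pi h_t(\phi_t^{-1}(re^{i\theta}))\sin2\theta\,d\theta}{\int_0^\pi h_t(\phi_t^{-1}(re^{i\theta}))\sin\theta\,d\theta}.
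\end{equation}
This is the logarithmic derivative, along the boundary, of the normal derivative of $h_t$ at the tip. The limit exists for almost all $t$. Finally, let $\rho(w)$ be the conformal radius of $\Omega$ at $w$, and let
\begin{equation}\label{eq:energy}
\cE=\int_\Omega\sin^3(\arg\phi(w))\,\min\{m\rho(w),1\}^4\,\frac{4\,dA(w)}{\rho(w)^2}.
\end{equation}

\begin{theorem}\label{thm}
Let $m>0$, let $(\Od;a^\delta,b^\delta)$ converge to $(\Omega;a,b)$, and let $\PP$ be the law of SLE(2) in $(\Omega;a,b)$.

\smallskip\noindent{\rm(i)} Along any sequence on which $h_a^\delta\to h_a$ and $h_b^\delta\to h_b$, mLERW converges in law to a simple curve from $a$ to $b$. Its law $\QQ$ depends only on $(\Omega;a,b)$, $m$, $h_a$ and $h_b$. For $t>0$, and until the curve reaches $b$,
\begin{equation}\label{eq:sde}
\dd\xi_t=\sqrt2\,\dd B_t+2\lambda_t\,\dd t,
\end{equation}
where $\lambda_t$ is given by~\eqref{eq:lambda} with $h=h_b$. If $\rho(f(ir))$ has a finite lower limit both as $r\to0$ and as $r\to\infty$, then $h_a$ and $h_b$ are unique and the whole family converges.

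\smallskip\noindent{\rm(ii)} If $\cE<\infty$, then the whole family converges, $\QQ$ and $\PP$ are mutually absolutely continuous, and
\[
\frac{d\QQ}{d\PP}=\exp\biggl(\int_0^\infty\lambda_t\,\dd\xi_t-\int_0^\infty\lambda_t^2\,\dd t\biggr).
\]
Moreover, $\QQ$ is the law of the unique weak solution of~\eqref{eq:sde} on $[0,\infty)$ for which $\lambda^2$ is locally integrable.

\smallskip\noindent{\rm(iii)} If $\cE=\infty$, then every subsequential limit is singular with respect to $\PP$.
\end{theorem}

\begin{remark}
(i) Each region $\{r<|\phi|<2r\}$ contributes at most a constant to $\cE$, and any region contributes at most $4m^2$ times its area. So $\cE<\infty$ whenever $a$ and $b$ have bounded impressions, whatever the rest of $\Omega$ looks like. In a bounded domain~\eqref{eq:lambda} is the drift of~\cite{CW}; see~\eqref{eq:Klambda} with $R\to\infty$. The convergence also holds in $\Omega$ itself away from the endpoints. Up to the endpoints it requires assumptions such as those in~\cite{CW,Kar}.

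\smallskip\noindent(ii) In a strip, with $a$ and $b$ at its two ends, mLERW converges and the limit is singular. In the cusp $\{x>1,\ |y|<x^{-\alpha}\}$ with $a$ finite and $b=\infty$, one has $\cE<\infty$ if and only if $\alpha>\frac13$. The area is infinite for $\alpha\le1$, so finite area is not the right condition.

\smallskip\noindent(iii) For $(\HH;0,\infty)$, the set $\cH_b$ contains a multiple of $e^{mx\cos\theta}\sinh(my\sin\theta)$ for each $\theta\in(0,\pi)$. This is why the kernels appear in the statement.

\smallskip\noindent(iv) SLE(2) passes near $w$ with probability of order $\sin^3\arg\phi(w)$. Thus $\cE$ is comparable to the expected sum, over the Whitney squares visited by the curve, of the \emph{squared} probability of being killed in the square. This resembles Kakutani's criterion for product measures~\cite{Kak}.
\end{remark}

Theorem~\ref{thm} settles, for mLERW in a general domain, the question of absolute continuity raised in~\cite[Question~4.5]{MS}. We keep the square lattice and a constant mass, so it does not contain the results of~\cite{BHS,Rey}.

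No global density is available in our setting. We replace it by a one-sided inequality between conditional laws, which turns out to determine the drift. Absolute continuity then depends on whether $\int\lambda_t^2\,\dd t$ is finite. Our upper bound for this integral refines the use of Hadamard's formula in~\cite{MS,CW} by means of Prawitz's inequality. For the lower bound one has to exclude cancellations between the two sides of the curve. We do so by letting the curve enclose itself in a small room, where the drift has a definite sign.

Section~\ref{sec:prelim} contains notation, known results and boundary estimates. Section~\ref{sec:discrete} deals with the discrete curves. In Section~\ref{sec:cont} we identify the drift, estimate it from both sides, and prove Theorem~\ref{thm}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conformal estimates}
By scaling we take $m=1$. Constants are absolute unless stated otherwise. Sets and curves in $\Omega$ are identified with their images in $\HH$, but $dA$ is the Euclidean area in $\Omega$. Write $D_r=\{|\phi|<r\}$ and $o_r=f(ir)$. Let $\tau_r$ be the exit time of the curve from $D_r$, and let $(\cF_t)$ be the filtration of the curve. Let $G$ be the Green function, $d(\cdot,\cdot)$ the hyperbolic distance and $d\nu=4\rho^{-2}dA$ the hyperbolic area. Put
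\begin{gather*}
\sigma=\sin\arg\phi,\quad \epsilon=\min\{\rho,1\}^2,\quad Y=\Im\phi,\quad P=-\tfrac1\pi\Im\phi^{-1},\quad Q=-\tfrac1\pi\Im\phi^{-2},\\
\cE(U)=\int_U\sigma^3\epsilon^2\,d\nu,\qquad \Lambda(U)=\int_U\frac{\sigma^2\epsilon}{|\phi|}\,d\nu,\qquad\Lambda=\Lambda(\Omega).
\end{gather*}
In $P$ and $Q$ the exponents denote powers of $\phi$. A subscript $t$ refers to $(\Omega_t,\phi_t)$. Clearly,
\begin{equation}\label{eq:trivial}
\Lambda(U)\le4\pi\int_UP\,dA,\qquad\Lambda(\Omega\smallsetminus D_r)\le C/r,\qquad\cE(D_{2r}\smallsetminus D_r)\le C.
\end{equation}
Koebe's theorem gives $\rho(w)\le e^{2d(w,w')}\rho(w')$, and in particular
\begin{equation}\label{eq:koebe}
\rho\le4\sigma^{-2}\rho(o_r)\quad\text{on}\ \{|\phi|=r\}.
\end{equation}
If $t\le\tau_r$, standard estimates for the Loewner flow give
\begin{equation}\label{eq:far}
|\phi_t-\phi|\le6r,\qquad\text{and}\qquad|\phi_t|\asymp|\phi|,\ \ Y_t\asymp Y,\ \ \rho_t\asymp\rho\ \ \text{outside}\ D_{10r}.
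\end{equation}

We use four facts from~\cite[Chapters~2, 4 and~8]{Pom}.
\begin{itemize}
\item (Prawitz) If $F$ is univalent in $\DD$, then $\int_0^{2\pi}|F(re^{i\theta})-F(0)|^{2/5}d\theta\le C|F'(0)|^{2/5}$ for all $r<1$.
\item A boundary arc whose harmonic measure from $w$ is at least $c$ can be reached from $w$ by a hyperbolic geodesic of Euclidean length at most $C\rho(w)$.
\item (Gehring--Hayman) A hyperbolic geodesic is at most $C$ times longer than any other path in the domain with the same endpoints.
\item If simple slits in $\HH$ converge uniformly to a simple slit, then the inverse Loewner charts converge uniformly up to the boundary.
\end{itemize}

Hadamard's formula $\partial_tG_t(w,w')=-2\pi P_t(w)P_t(w')$ (see~\cite[Lemma~4.5]{CW}) and~\eqref{eq:trivial} give
\begin{equation}\label{eq:had}
\int_{t_1}^{t_2}\Lambda_t(U)^2dt\le C\int_{t_1}^{t_2}\biggl(\int_UP_t\,dA\biggr)^2dt\le C\iint_{U\times U}(G_{t_1}-G_{t_2})\,dA\,dA.
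\end{equation}
Take for $U$ a compact neighborhood of $\gamma[t_1,t_2]$. Outside $U$ the function $|\phi_t|$ is bounded below, so~\eqref{eq:trivial} applies there. Hence, for \emph{every} simple curve,
\begin{equation}\label{eq:local}
\int_{t_1}^{t_2}\Lambda_t^2\,dt<\infty\qquad\text{if}\ 0<t_1<t_2<\infty.
\end{equation}
We say that $a$ is a \emph{tip} if $(\Omega;a,b)$ is itself obtained from another domain by removing a nontrivial initial segment of a simple curve. In this case~\eqref{eq:local} also holds with $t_1=0$. Moreover, $D_r$ then has finite area for small $r$, so that $\cE(D_1)<\infty$.

\subsection{Chordal SLE(2)}\label{sec:sle}
Under $\PP$ one has $\xi_t=\sqrt2B_t$, and the curve is simple and transient. By the support theorem~\cite{TY}, with positive probability it begins with a segment that is uniformly close to a given piecewise smooth simple slit.

Let $H(w)$ be the event that $d(w,\gamma)\le2$. The multipoint estimate of Rezaei and Zhan~\cite[Theorem~1.1]{RZ} gives, for $d(w,w')\ge1$ and $Y(w')\le Y(w)$,
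\begin{equation}\label{eq:RZ}
\begin{gathered}
\PP[H(w)]\le C\sigma(w)^3,\\
\PP[H(w)\cap H(w')]\le C\sigma(w)^3\Bigl(\sigma(w')^3+\frac{Y(w')^3}{|\phi(w)-\phi(w')|^3}\Bigr).
\end{gathered}
\end{equation}

Fix $w$, and use the clock $ds=-d\log\rho_t(w)=4\sigma_t^2|\phi_t|^{-2}dt$. In this clock $\arg\phi_t(w)$ is a diffusion with generator $L=\frac14\partial_\theta^2-\frac12\cot\theta\,\partial_\theta$, run until it hits $\{0,\pi\}$. One computes
\[
L\sigma^p=\tfrac p4\bigl[(p-3)\sigma^{p-2}-(p-2)\sigma^p\bigr].
\]
Thus $e^{3s/4}\sigma_t^3$ is a local martingale. For $\sigma^*=\sup_t\sigma_t$ this gives $\PP[\sigma^*\ge u]\le(\sigma/u)^3$, and it also gives $\EE\int\sigma_t^3\,ds\le\frac43\sigma^3$. It\^o's formula with $p=3+\frac1{24}$ now yields
\begin{equation}\label{eq:Phi}
\EE\,\Phi(w)\le C\sigma(w)^3,\qquad\text{where}\quad\Phi=(\sigma^*)^4+\int\sigma_t^{25/24}\,ds.
\end{equation}
Let $T(w)$ be the first time at which $d(w,\gamma(t))\le\frac12$. Up to this time $s$ is bounded, so optional stopping gives $\EE[\sigma_{T(w)}^3;\,T(w)<\infty]\asymp\sigma^3$. Combined with~\eqref{eq:RZ}, this shows that
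\begin{equation}\label{eq:hit}
\PP[H'(w)]\ge c\,\sigma(w)^3,\qquad\text{where}\quad H'(w)=\{T(w)<\infty,\ \sigma_{T(w)}(w)\ge c\}.
\end{equation}

\subsection{Discrete domains and partition functions}
Lattice domains are simply connected and bounded by edges of $\delta\mathbb Z^2$. The marked points are boundary vertices, regarded as prime ends and joined by at least one lattice path. Points of $\Omega$ are rounded to vertices when needed, and the sets $D_r$ are defined through $\phi^\delta$.

Let $\Z_\Theta(x,y)$ be the total weight of walks from $x$ to $y$ in $\Theta$, each step having weight $\frac14(1-\frac14\delta^2)$. For a boundary vertex $x$ and a function $v$ vanishing on the boundary, $v(x)$ stands for the weighted sum of $v$ over the neighbors of $x$. A superscript $0$ refers to the massless walk. The laws of mLERW and LERW are denoted by $\QQ^\delta$ and $\PP^\delta$.

For a simple path $\eta$ from $a^\delta$ with last vertex $\eta^*$, one has~\cite[Chapter~9]{LL}
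\begin{equation}\label{eq:weight}
\QQ^\delta[\gamma\text{ starts with }\eta]=W_{\Od}(\eta)\,\frac{\Z_{\Od\smallsetminus\eta}(\eta^*,b^\delta)}{\Z_{\Od}(a^\delta,b^\delta)}.
\end{equation}
Here $W_\Theta(\eta)$ is the weight of the steps of $\eta$, multiplied by the exponential of the massive loop measure of the loops in $\Theta$ that meet $\eta$. In particular $W\le W^0$, and mLERW is reversible and has the domain Markov property.

We need the massless theorem without a bound on the diameter. For the driving terms this is provided by the coupling of Lawler and Viklund~\cite{LV}, which is uniform over lattice domains. The passage to curves is due to Kemppainen and Smirnov~\cite[Corollary~1.7 and Section~4.5]{KS}.

\begin{theorem}\label{thm:massless}
If $(\Od;a^\delta,b^\delta)$ converges to $(\Omega;a,b)$, then $\PP^\delta\to\PP$.
\end{theorem}

We use the Harnack inequality, the weak Beurling estimate and the precompactness of bounded massive harmonic functions as in~\cite[Section~3.3]{CW}. We also use two further results of that paper.
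\begin{itemize}
\item If $\Theta$ has diameter at most $d\le1$, then $\Z_\Theta\ge e^{-Cd^2}\Z^0_\Theta$~\cite[Corollary~2.8]{CW}.
\item Consider two positive discrete harmonic functions that vanish on the boundary in an inner neighborhood of a boundary point. In a $2^n$ times smaller neighborhood, their ratio is constant up to a factor $1+O(e^{-cn})$, uniformly in the domain~\cite[Corollary~3.8]{CW}.
\end{itemize}

\subsection{Boundary behavior of massive harmonic functions}
Part (i) of the next lemma is a Carleson estimate, proved by the level path argument familiar from~\cite{CS}. Part (ii) is an inequality of Ancona's type~\cite{Anc}.

\begin{lemma}\label{lem:BH}
Fix $r>0$ and let $\delta$ be small enough. Let $\Theta\subset\Od$ contain $A=D_{20r}\smallsetminus D_{r/20}$, and let $v\ge0$.

\smallskip\noindent{\rm(i)} If $v$ is massive harmonic in $A$ and vanishes on $\partial\Od\cap\partial A$, then $v\le Cv(o_r)$ in $D_{4r}\smallsetminus D_{r/4}$.

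\smallskip\noindent{\rm(ii)} If $v$ is massive harmonic in $\Theta\cap D_{20r}$ and vanishes on $\partial\Theta$ there, then $v(x)\asymp\Pi(x)v(o_r)$ for $|\phi^\delta(x)|<r/20$. Here $\Pi(x)$ is the total weight of the walks in $\Theta$ that start at $x$ and are stopped on reaching $\{|\phi^\delta|\ge2r\}$.

\smallskip\noindent The constants depend only on an upper bound for $\rho(o_r)$, and are absolute in the massless case. The same statements hold in the continuum.
\end{lemma}

\begin{proof}
(i) Let $M$ be the maximum in question. Since $v$ is subharmonic, there is a path from the maximum point to one of the two arcs bounding $A$ along which $v\ge M/2$. Suppose that it crosses $D_{16r}\smallsetminus D_{4r}$; the other case is symmetric.

Start two independent massive walks at $o_{8r}$. With probability at least $c$ they stay in this half-annulus and reach the boundary alive, one on the left and one on the right. Indeed, for Brownian motion without killing this probability is a positive conformal invariant. By the Beurling estimate, the exit time from $\Omega$ has a tail controlled by $\rho(o_r)$, so killing costs only a constant factor. Donsker's theorem and the weak Beurling estimate transfer the bound to small $\delta$.

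On this event one of the walks hits the path. Optional stopping gives $v(o_{8r})\ge cM$, and we conclude by the Harnack inequality.

(ii) By (i), $v(x)\le C\,\Pi(x)v(o_r)$. For the converse, let $u$ be the massive Green function of $\Theta\cap D_{20r}$ with pole $x$. Cut each walk counted in $\Pi(x)$ at its last visit to $D_{r/2}$. The total weight of all excursions across $D_{2r}\smallsetminus D_{r/2}$ is at most a constant times the conductance of this region. The conductance is bounded, as one sees by using $\log|\phi^\delta|$ as a test function. Applying (i) to $u$, we get $\Pi(x)\le Cu(o_r)$.

The unit hyperbolic ball around $o_r$ has capacity at least $c$. By the Harnack inequality, the walks from $x$ that hit it therefore have weight at least $cu(o_r)$. Hence $v(x)\ge cu(o_r)v(o_r)\ge c\,\Pi(x)v(o_r)$. In the continuum, replace walks by Brownian paths.
\end{proof}

\begin{corollary}\label{cor:unique}
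If $\liminf_{r\to\infty}\rho(o_r)<\infty$, then $\cH_b$ has at most one element.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:BH}(ii) along radii $r\to\infty$ for which $\rho(o_r)$ is bounded. It shows that any $h,h'\in\cH_b$ satisfy $h\asymp h'$ in $\Omega$. Let $c=\inf h'/h$. If $h'-ch$ were not zero, it would be a multiple of an element of $\cH_b$ and hence comparable to $h$. This contradicts the choice of $c$.
\end{proof}

\subsection{The drift in a fixed domain}
Let $h$ be a positive multiple of an element of $\cH_b$, and put
\[
k_n(r)=\frac2{\pi r^n}\int_0^\pi h(f(re^{i\theta}))\sin n\theta\,d\theta,\qquad K=k_1(0+),\qquad\lambda=\frac{2k_2(0+)}K.
\]
The function $k_1$ is nondecreasing because $h$ is subharmonic. For $h_t$ in $\Omega_t$ these formulas define $K_t$ and the drift~\eqref{eq:lambda}. Let $q(r)=\int_{D_r}\sigma^2\epsilon\,d\nu$. Then $q(r)\le r\Lambda$, and $q$ is finite if $a$ is a tip.

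\begin{lemma}\label{lem:drift}
If $q$ is finite, then $K>0$. If $\Lambda<\infty$, then $\lambda$ exists and $|\lambda|\le C\Lambda$. Moreover, let $V\subset\HH$ be compact, let $U\subset f(rV)$, and assume that $\rho\le1$ on $U$. Then
\begin{equation}\label{eq:first}
|\lambda-\lambda(U)|\le C\Lambda(U^c)+C_V\,r\Lambda\cdot\Lambda(U),\qquad\text{where}\quad\lambda(U)=-\int_UQY\,dA.
\end{equation}
\end{lemma}

\begin{proof}
In $D_R$ we have $h=h^R-\int G_{D_R}(\cdot,w)h(w)dA(w)$, where $h^R=\sum_nk_n(R)\Im\phi^n$ is harmonic. Since $h\ge0$, we have $|k_n(R)|\le nR^{1-n}k_1(R)$. In polar coordinates, for $\varrho\le\varrho'$,
\[
G_{D_R}=\frac1\pi\sum_{n\ge1}\frac{\varrho^n}n\bigl(\varrho'^{\,-n}-\varrho'^{\,n}R^{-2n}\bigr)\sin n\theta\sin n\theta'.
\]
Take the first two Fourier coefficients on a shrinking half-circle. Provided that the integrals converge absolutely, this gives
\begin{equation}\label{eq:Klambda}
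\begin{aligned}
K&=k_1(R)-\int_{D_R}\bigl(1-|\phi|^2/R^2\bigr)Ph\,dA,\\
K\lambda&=2k_2(R)-\int_{D_R}\bigl(1-|\phi|^4/R^4\bigr)Qh\,dA.
\end{aligned}
\end{equation}
For a hyperbolic ball $B$ of radius $1$ with center $w$, we have
\begin{equation}\label{eq:ball}
\int_Bh\,dA\le C\epsilon(w)\sup\nolimits_{2B}h.
\end{equation}
This is clear if $\rho(w)\le1$. Otherwise it follows by testing $\Delta h=h$ against a cutoff function.

Suppose that $q(30R)\le c_0$, where $c_0$ is small. Then $\rho(o_R)\le1$. Lemma~\ref{lem:BH}(i), the Harnack inequality and the maximum principle give $h\le Ck_1(R)Y$ in $D_{30R}$. By~\eqref{eq:ball}, the first integral in~\eqref{eq:Klambda} is at most $Cc_0k_1(R)$. Hence $K\asymp k_1(R)>0$. In the same way the second integral is $O(K\Lambda)$. Taking $R=c/\Lambda$, we obtain $|\lambda|\le C\Lambda$.

If $r\Lambda\ge c_V$, then~\eqref{eq:first} follows from this bound and from $|\lambda(U)|\le C\Lambda(U)$. Now let $r\Lambda<c_V$, with $c_V$ small. Then $\rho$ is small near $f(rV)$, and $R=c/\Lambda(U^c)$ satisfies $R\gg r$ and $q(30R)\le c_0$. Both $k_2(R)$ and the part of the second integral over $D_R\smallsetminus U$ are $O(K\Lambda(U^c))$. Here we estimate pointwise on $\{\rho\le1\}$ and use~\eqref{eq:ball} on $\{\rho>1\}$, which is far from $U$.

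For $z\in U$, the series for the Green function shows that
\[
\bigl|G_{D_R}(z,w)/Y(z)-(1-|\phi(w)|^2/R^2)P(w)\bigr|\le C_V\,rY(w)|\phi(w)|^{-3},
\]
up to an integrable logarithmic singularity at $w=z$. Therefore $h/(KY)=1+O_V(r\Lambda)$ on $U$. Since also $|\phi|/R=O_V(r\Lambda)$ on $U$, the estimate~\eqref{eq:first} follows from~\eqref{eq:Klambda}.
\end{proof}

\section{Convergence of discrete curves}\label{sec:discrete}

In this section constants may depend on $\Omega$, and $\delta$ is small enough.

\subsection{Convergence of the normalization factors}
Write $h^\delta=h^\delta_b$. For an initial segment $\eta$, put
\[
h^\delta_\eta=\frac{\Z_{\Od\smallsetminus\eta}(\cdot,b^\delta)}{\Z_{\Od}(o,b^\delta)},\qquad Y^\delta_\eta=\frac{\Z^0_{\Od\smallsetminus\eta}(\cdot,b^\delta)}{\Z^0_{\Od}(o,b^\delta)},\qquad K^\delta(\eta)=\frac{h^\delta_\eta(\eta^*)}{Y^\delta_\eta(\eta^*)}.
\]

\begin{lemma}\label{lem:K}
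{\rm(i)} The functions $h^\delta$ are precompact, and their limits belong to $\cH_b$.

\noindent{\rm(ii)} If $h^\delta\to h$ and $\eta^\delta$ converges to a simple curve $\gamma[0,t]$ with $t>0$, then $K^\delta(\eta^\delta)\to K_t$.
\end{lemma}

\begin{proof}
(i) By the Harnack inequality and Lemma~\ref{lem:BH}(i), the functions $h^\delta$ are uniformly bounded in each $D_R$. They are thus dominated there by a multiple of the harmonic measure of the arc $\{|\phi^\delta|=R\}$. This gives precompactness and the boundary values.

(ii) We have $0\le h^\delta-h^\delta_\eta\le\max_\eta h^\delta\le C$. By the weak Beurling estimate, every limit of $h^\delta_\eta$ vanishes on the slit. Hence $h^\delta_\eta\to h_t$, and likewise $Y^\delta_\eta\to Y_t$.

Fix a small $r$. Let $\tilde h^\delta$ be the discrete harmonic function that has the same boundary values as $h^\delta_\eta$ in the $r$-neighborhood of the tip, taken in the Loewner chart. As the curves converge uniformly, the Euclidean diameter of this neighborhood is at most $d_r$, where $d_r\to0$ as $r\to0$. By~\cite[Corollary~2.8]{CW},
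\[
e^{-Cd_r^2}\le h^\delta_\eta(\eta^*)/\tilde h^\delta(\eta^*)\le1.
\]
By~\cite[Corollary~3.8]{CW}, the value of $\tilde h^\delta/Y^\delta_\eta$ at $\eta^*$ is close to its value at $\phi_t^{-1}(ir')$ for small $r'$, uniformly in $\delta$. Let first $\delta\to0$ and then $r'\to0$. This shows that $\tilde h^\delta(\eta^*)/Y^\delta_\eta(\eta^*)$ converges to the coefficient $k_1(r)$ of $h_t$. Finally let $r\to0$.
\end{proof}

\subsection{Tightness and comparison with SLE(2)}
For a simple initial segment $x$, let $\PP_x$ be the law of SLE(2) in $\Omega\smallsetminus x$, from the tip of $x$ to $b$.

\begin{proposition}\label{prop:tight}
The laws $\QQ^\delta$ are tight. Let $\QQ$ be a limit along a sequence on which $h^\delta\to h$. Then $\QQ$ is supported on simple curves that meet the boundary only at their endpoints. For all but countably many $R$ and all $0<s<t$, on the event $\{s<\tau_R\}$ one has
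\begin{equation}\label{eq:ineq}
\QQ[\,\cdot\mid\cF_s]\ \le\ \frac{K_{t\wedge\tau_R}}{K_s}\,\PP_{\gamma[0,s]}\qquad\text{as measures on}\ \cF_{t\wedge\tau_R}.
\end{equation}
\end{proposition}

\begin{proof}
If $\eta'$ extends $\eta$, then~\eqref{eq:weight} and $W\le W^0$ give
\begin{equation}\label{eq:dineq}
\QQ^\delta[\eta'\mid\eta]\le\frac{K^\delta(\eta')}{K^\delta(\eta)}\,\PP^\delta[\eta'\mid\eta].
\end{equation}
We derive three estimates from Lemma~\ref{lem:BH}.

(a) For $\eta'=\gamma[0,\tau_R]$ we have $K^\delta(\eta')\le C(R)$. To see this, apply part (ii) at the scale $40R$ to $h^\delta_{\eta'}$ and to $Y^\delta_{\eta'}$, and use $\Pi\le\Pi^0$.

(b) For $\eta=\gamma[0,\tau_{2r}]$, the expectation of $1/K^\delta(\eta)$ under $\QQ^\delta$ is at most $C(r)$. Indeed, it equals $\sum_\eta W(\eta)Y^\delta_\eta(\eta^*)/h^\delta(a^\delta)$. Up to the normalization of $Y^\delta$, the numerator counts walks from $a^\delta$ to $b^\delta$ with killing applied until the last visit to $\eta^*$. This visit does not precede the exit from $D_{2r}$. So the numerator is at most $\Pi(a^\delta)\max_{D_{3r}}Y^\delta\le C(r)h^\delta(a^\delta)$.

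(c) The curve returns to $D_r$ after time $\tau_R$ with probability at most $C(r)/R+o(1)$. Indeed, the underlying walk must then leave $D_{2r}$, reach $\{|\phi^\delta|\ge R\}$, and return to $D_r$. The weight of such walks, normalized as $h^\delta$, is at most
\[
\Pi(a^\delta)\cdot(Cr/R+o(1))\cdot\max\nolimits_{D_r}h^\delta,
\]
and $\Pi(a^\delta)\le C(r)h^\delta(a^\delta)$.

Now condition on $\eta=\gamma[0,\tau_{2r}]$, and map the continuation by the Loewner chart of $\Od\smallsetminus\eta$. These slit domains form a precompact family. So, by Theorem~\ref{thm:massless}, under $\PP^\delta$ the image converges to SLE(2), uniformly in $\eta$. By~\eqref{eq:dineq}, (a) and (b), outside a set of $\eta$ of arbitrarily small probability, the conditional law of $\gamma[\tau_{2r},\tau_R]$ under $\QQ^\delta$ is at most a constant times its conditional law under $\PP^\delta$. The image of this piece is therefore tight, and its limits are simple slits in $\HH$.

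The chart moves points by $O(r)$. By (c), the curve stays near $\infty$ after time $\tau_R$. Letting $r\to0$ and $R\to\infty$ proves tightness. In the limit, $\gamma[\tau_{Cr},\tau_R]$ is a conformal image of a piece of a simple slit. Hence $\gamma$ is simple and avoids the boundary.

Let $\eta$ and $\eta'$ be the curve stopped at the times $s\wedge\tau_R$ and $t\wedge\tau_R$. For a bounded continuous $F\ge0$, inequality~\eqref{eq:dineq} gives
\[
\EE_{\QQ^\delta}\bigl[F(\eta')K^\delta(\eta)/K^\delta(\eta')\bigr]\le\EE_{\QQ^\delta}\bigl[\EE_{\PP^\delta}[F(\eta')\mid\eta]\bigr].
\]
Couple the curves so that they converge almost surely. For all but countably many $R$, the stopped curves converge as well. Apply Lemma~\ref{lem:K} and Fatou's lemma on the left, and Theorem~\ref{thm:massless} in the slit domains on the right. This gives~\eqref{eq:ineq}.
\end{proof}

\subsection{Separation of the two ends}
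Fix $r$ and $R$ such that $R/r$ exceeds a large absolute constant. Let $\gamma_-=\gamma[0,\tau_r]$, and let $\gamma_+$ be the reversed curve stopped on entering $D_R$.

\begin{lemma}\label{lem:ends}
Uniformly in $\delta$ and in the possible values $x$ of $\gamma_-$ and $y$ of $\gamma_+$, one has
$\QQ^\delta[\gamma_+=y\mid\gamma_-=x]\asymp\QQ^\delta[\gamma_+=y]$. The same holds for $\PP^\delta$.
\end{lemma}

\begin{proof}
By~\eqref{eq:weight} and reversibility, the conditional probability equals
\[
W_{\Od\smallsetminus x}(y)\cdot\Z_{\Od\smallsetminus(x\cup y)}(x^*,y^*)\big/\Z_{\Od\smallsetminus x}(x^*,b^\delta).
\]
Apply Lemma~\ref{lem:BH}(ii) to both partition functions at the scale $40r$. The factors $\Pi(x^*)$ cancel. Then apply its mirror image, with $a$ and $b$ exchanged, at the scale $R/40$. The Green functions between $o_{40r}$ and $o_{R/40}$ are of order one. Hence the ratio of the partition functions is comparable to a quantity that does not depend on $x$.

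Next, $\log\bigl(W_{\Od}(y)/W_{\Od\smallsetminus x}(y)\bigr)$ is nonnegative. It is at most the massless measure of the loops that visit $D_{2r}$ and leave $D_{R/2}$. This measure equals $\sum_k\frac1k\operatorname{tr}T^k$, where $T(p,p')$ is the probability that a walk from $p\in D_{2r}$ leaves $D_{R/2}$ and then first returns to $D_{2r}$ at $p'$. By Lemma~\ref{lem:BH}(i), $T(p,p')$ is at most $C$ times the probability that a walk from $o_{R/2}$ enters $D_{2r}$ at $p'$. So $T$ is dominated by a kernel of rank one with trace $O(r/R)+o(1)\le\frac12$, and the measure is at most $\log2$.

Thus the conditional probabilities for different $x$ are comparable. Averaging over $x$ proves the claim.
\end{proof}

\section{Estimates and computations in continuum}\label{sec:cont}

\subsection{The driving term}
By~\eqref{eq:local} and Lemma~\ref{lem:drift}, for every simple curve we have $K_t>0$ for $t>0$, and $\lambda^2$ is locally integrable on $(0,\infty)$.

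\begin{lemma}\label{lem:mart}
Let $s>0$. Under $\PP_{\gamma[0,s]}$, the process $(K_t)_{t\ge s}$ is a continuous semimartingale with martingale part $\int K_t\lambda_t\,\dd\xi_t$.
\end{lemma}

\begin{proof}
Stop at $\tau_R$. Let $\chi$ be a smooth function of $|\phi|$ that equals $1$ in $D_{10R}$ and $0$ outside $D_{11R}$. Write $Su=2\nabla\chi\cdot\nabla u+u\Delta\chi$. As in~\eqref{eq:Klambda}, Green's formula gives
\[
K_t=\int h_t\,SP_t\,dA-\int\chi P_th_t\,dA,\qquad K_t\lambda_t=\int h_t\,SQ_t\,dA-\int\chi Q_th_t\,dA.
\]
For fixed $w$, It\^o's formula gives $\dd P_t(w)=Q_t(w)\,\dd\xi_t$. The process $h_t(w)$ is continuous and nonincreasing. By the maximum principle, $h_t\le CY_t$ in any fixed set $D_{R'}$, with $C$ depending on $R'$ and $h$. By dominated convergence, $K_t$ is continuous.

In the chart $\phi$, the integrand $h_t\,SP_t$ is bounded and supported away from the curve. So the first term of $K_t$ is a semimartingale with martingale part $\int(\int h_t\,SQ_t\,dA)\,\dd\xi_t$.

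For the second term, first restrict the integral to a compact set $U\subset\Omega$. On the support of $\chi$ we have $\int(Q_th_t)^2dt\le C\int\sigma_t^2\,ds$, and the expectation of this is bounded by~\eqref{eq:Phi}. So the stochastic Fubini theorem applies. It shows that $\int_U\chi P_th_t\,dA$ is the sum of $\int(\int_U\chi Q_th_t\,dA)\,\dd\xi_t$ and a nonincreasing process.

Now let $U\uparrow\Omega$. By~\eqref{eq:ball} we have $\int\chi|Q_t|h_t\,dA\le C\Lambda_t$. By~\eqref{eq:local}, the stochastic integrals therefore converge in probability. The remainders then converge as well, and their limit is nonincreasing.
\end{proof}

\begin{proposition}\label{prop:sde}
Let $\QQ$ be as in Proposition~\ref{prop:tight}, and let $s>0$. On $\{s<\tau_R\}$, the density of $\QQ[\,\cdot\mid\cF_s]$ with respect to $\PP_{\gamma[0,s]}$ on $\cF_{\tau_R}$ is
\begin{equation}\label{eq:density}
\exp\biggl(\int_s^{\tau_R}\lambda_t\,\dd\xi_t-\int_s^{\tau_R}\lambda_t^2\,\dd t\biggr).
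\end{equation}
In particular,~\eqref{eq:sde} holds for $t>0$.
\end{proposition}

\begin{proof}
It suffices to consider the radii allowed in Proposition~\ref{prop:tight}; we stop at $\tau_R$. By~\eqref{eq:ineq}, the density $M_t$ on $\cF_t$ exists. It is a martingale in a Brownian filtration, so it is continuous. Inequality~\eqref{eq:ineq} for pairs of later times says that $M_t/K_t$ is nonincreasing. Thus $M$ is the product of $K$ and a continuous process of finite variation. By Lemma~\ref{lem:mart}, $\dd M_t=M_t\lambda_t\,\dd\xi_t$, which gives~\eqref{eq:density}. The last claim is Girsanov's theorem.
\end{proof}

Given a simple initial segment $x$, at most one law of its continuation has the densities~\eqref{eq:density} with respect to $\PP_x$. We denote it by $\QQ_x$; it depends only on $x$ and $h$. By optional stopping, the conditional law of $\QQ$ given $\gamma_-=x$ is $\QQ_x$.

If $a$ is a tip, then $\lambda^2$ is integrable near $t=0$. In this case~\eqref{eq:sde} holds from time $0$, and by Girsanov's theorem so does~\eqref{eq:density}. Applying this in slit domains, we see that
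\begin{equation}\label{eq:cond}
\QQ^\delta[\,\cdot\mid x^\delta]\to\QQ_x\qquad\text{whenever}\quad x^\delta\to x\ \ \text{and}\ \ h^\delta\to h.
\end{equation}

\subsection{Upper bound for the drift}
Let $F=\{w:\rho(w)>1,\ d(w,\gamma)\le1\}$. The unit hyperbolic neighborhood of $F$ lies in $\{\rho>c,\ d(\cdot,\gamma)\le2\}$. By~\eqref{eq:RZ}, its expected hyperbolic area under $\PP$ is at most $C\int_{\{\rho>c\}}\sigma^3d\nu\le C\cE$. So $\PP[F\ne\varnothing]\le C\cE$. Also, $F$ is almost surely relatively compact whenever $\int_{\{\rho>c\}}\sigma^3d\nu<\infty$.

\begin{proposition}\label{prop:upper}
Let $\gamma$ be a simple curve, let $T,r\in(0,\infty]$, and let $U$ contain the sets $\{|\phi_t|<r\}$ for all $t\le T$. Then
\[
\int_0^T\Lambda_t^2\,dt\ \le\ C\biggl(\frac T{r^2}+\int_U\Phi\,\epsilon^2d\nu+\iint_{F\times F}G\,dA\,dA\biggr).
\]
The first term is omitted if $r=\infty$.
\end{proposition}

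\begin{proof}
By~\eqref{eq:trivial}, the region $\{|\phi_t|\ge r\}$ accounts for the first term. We treat the rest in three steps.

\emph{Step 1: reduction to a sparse set.} Fix $t$ and drop it from the notation. Let $\hat\rho(w)=\rho(o_{|\phi(w)|})$, and set
\[
B=\{|\phi|<r\}\cap\bigl(\{\sigma\ge\tfrac12\}\cup\{\rho>\sigma^{-1/4}\hat\rho\}\bigr).
\]
On $D_r\smallsetminus B$ we have $\epsilon\le\sigma^{-1/2}\min\{\hat\rho,1\}^2$. In polar coordinates $d\nu=\sigma^{-2}d\theta\,d\log|\phi|$, and $\int_0^\pi\sigma^{-1/2}d\theta<\infty$. Comparing with the sector $\{\sigma\ge\frac12\}$, we get $\Lambda(D_r)\le C\Lambda(B)$.

We have $\rho(w)\le4|w-w'|+4\rho(w')$ for any two points. Prawitz's inequality therefore gives
\[
\int_{D_{2u}\smallsetminus D_u}(\rho/\hat\rho)^{2/5}\sigma^{61/60}\,d\nu\le C\qquad\text{for all}\ u>0.
\]
On $B$ we have $1\le C(\rho/\hat\rho)^{2/5}\sigma^{1/10}$. Hence
\begin{equation}\label{eq:sparse}
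\int_{B\cap(D_{2u}\smallsetminus D_u)}\sigma^{11/12}\,d\nu\le C.
\end{equation}

By~\eqref{eq:had}, the set $B_t\cap F$ accounts for the last term of the claim. Outside $F$, either $\rho\le1$ or $\rho_t\ge c\rho$. In both cases
\begin{equation}\label{eq:mono}
\epsilon_t\,d\nu_t\le C\epsilon\,d\nu,\qquad\epsilon_t^2\,d\nu_t\le C\epsilon^2\,d\nu.
\end{equation}
Write $\Lambda_t(B_t\smallsetminus F)^2$ as a double integral over pairs $(w,w')$, with primes marking values at $w'$. Call a pair \emph{near} if $G_t(w,w')>(\sigma_t\sigma_t')^4$, and \emph{far} otherwise.

\emph{Step 2: near pairs.} Drop $t$ again. Let $\kappa\le1$ be the ratio of the smaller of $|\phi|,|\phi'|$ to the larger. If $\kappa\le\frac12$, then $G\le C\sigma\sigma'\kappa$. So near pairs satisfy $\kappa\ge c(\sigma\sigma')^3$. Put
\[
\alpha=\tfrac1{144},\qquad u=\sigma^{2-3\alpha}\epsilon/|\phi|,\qquad v=\sigma^{11/12}.
\]
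The integrand is at most $C\kappa^\alpha uu'\le C\kappa^\alpha(u^2v'/v+u'^2v/v')$. By~\eqref{eq:sparse}, $\int_B\kappa^\alpha v'\,d\nu'\le C$. So near pairs contribute at most
\[
C\int_{B\smallsetminus F}\sigma^{3+1/24}\epsilon^2|\phi|^{-2}\,d\nu.
\]
Integrate over $t$, using $4\sigma_t^2|\phi_t|^{-2}dt=ds$ and~\eqref{eq:mono}. The result is at most $C\int_U\Phi\epsilon^2d\nu$.

\emph{Step 3: far pairs.} We have $\sigma_t^2/|\phi_t|=\pi\sigma_tP_t$. Fix $w,w'$ and put $z=\sigma^*(w)\sigma^*(w')$. Since $G_t$ decreases, Hadamard's formula gives
\[
2\pi\int\sigma_t\sigma_t'P_tP_t'\,\mathbf 1[G_t\le z^4]\,dt\le z\min\{z^4,G\}\le z^2G^{3/4}.
\]
The kernel $G^{3/4}$ is bounded on $L^2(\nu)$, by the Schur test with the function $Y^{1/2}$. By~\eqref{eq:mono}, far pairs thus contribute at most $C\int_U(\sigma^*)^4\epsilon^2d\nu$.
\end{proof}

In particular, Lemma~\ref{lem:drift} and~\eqref{eq:Phi} show that $\int_0^\infty\lambda_t^2\,dt<\infty$ holds $\PP$-almost surely when $\cE<\infty$. We need the same statement for the massive law.

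\begin{corollary}\label{cor:equiv}
If $\cE(\Omega\smallsetminus D_1)<\infty$, then $\QQ_x$ and $\PP_x$ are equivalent.
\end{corollary}

\begin{proof}
The assumption forces $\rho(o_R)\to0$ as $R\to\infty$. Join $o_R$ to each of the intervals $\pm[R,2R]$ by a geodesic of length at most $C\rho(o_R)$. The two geodesics form a crosscut contained in $\{R\le|\phi|\le2R\}$. Let $\tau$ be the first time at which $\gamma$ hits it. We claim that $\cE_\tau\to0$ as $R\to\infty$, uniformly over all curves.

By~\eqref{eq:far}, the region $\{|\phi_\tau|\ge100R\}$ contributes at most $C\cE(\Omega\smallsetminus D_R)$. By~\eqref{eq:koebe}, on the half-circle $\{|\phi_\tau|=y\}$ we have $\int_0^\pi\sigma_\tau\epsilon_\tau^2\,d\theta\le C\rho_\tau(\phi_\tau^{-1}(iy))$. So the remaining region contributes at most
\[
C\int_0^{100R}\rho_\tau(\phi_\tau^{-1}(iy))\,\frac{dy}y.
\]
This integral is twice the length of the geodesic of $\Omega_\tau$ from $\gamma(\tau)$ to $\phi_\tau^{-1}(100iR)$. These two points can be joined in $\Omega_\tau$ by following the crosscut to $o_R$ and then a path of bounded hyperbolic length in $\Omega$. By the Gehring--Hayman theorem, the integral is at most $C\rho(o_R)$. This proves the claim.

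Apply Proposition~\ref{prop:upper} in $\Omega_\tau$. For large $R$, the event $\{\int_\tau^\infty\lambda_t^2\,dt<1\}$ has conditional probability at least $\frac12$ under $\PP_x$, given $\cF_\tau$. Until this integral reaches $1$, the density~\eqref{eq:density} has bounded negative moments. So the same event has conditional probability at least $c$ under $\QQ_x$.

By~\eqref{eq:local} and L\'evy's zero--one law, the total integral of $\lambda^2$ along the continuation is almost surely finite under both laws. Hence the laws are equivalent.
\end{proof}

\subsection{Lower bound for the drift}
The next lemma says that the mass near a point produces a drift of the expected size, unless the majorant $\Lambda_t$ is much larger. Its constants do not depend on $\Omega$ or $h$.

\begin{lemma}\label{lem:room}
Let $\varepsilon=\rho(o_r)^2\le1$, and let $B$ be the unit hyperbolic ball around $o_r$. Put
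\[
J=\int\lambda_t^2\,\mathbf 1[\gamma(t)\in B]\,dt,\qquad\bar J=\int\Lambda_t^2\,\mathbf 1[\gamma(t)\in B]\,dt.
\]
For each $M\ge1$ there is $c_M>0$ such that at least one of the following holds:
\[
\mathrm{(A)}\quad\PP[J\ge c_M\varepsilon^2]\ge c_M;\qquad\qquad\mathrm{(B)}\quad\PP[\bar J\ge cM\varepsilon^2]\ge c.
\]
If $M\varepsilon^2\ge C$, then {\rm(A)} holds.
\end{lemma}

\begin{proof}
\emph{Step 1: moving into the bulk.} Both integrals are invariant under scaling of the chart, so let $r=1$. With probability at least $c$, the curve is very close to the segment $[0,i]$ up to time $\frac14$. On this event, restart the process at time $\frac14$ and rescale the new chart by an absolute constant. In the new notation, $D_{10}\subset B$ and $\mu:=|f'(i/2)|^2\asymp\varepsilon$. In particular, $D_{10}$ has Euclidean diameter $O(\sqrt\varepsilon)$.

Let $E=\Lambda(\Omega\smallsetminus D_{10})$, so that $E\le C$. By~\eqref{eq:far},
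\begin{equation}\label{eq:E}
\Lambda_t(\Omega\smallsetminus D_{10})\asymp E\qquad\text{for}\ t\le\tau_1.
\end{equation}
Suppose that $E^2>M\varepsilon^2$ with conditional probability at least $\frac12$. This is impossible if $M\varepsilon^2\ge C$. Since $\PP[\tau_1\ge c]\ge c$, we then get (B). It remains to prove (A) when $E^2\le M\varepsilon^2$.

\emph{Step 2: a model.} Let $\psi:\DD\to\HH$ be a M\"obius map with $\psi(1)=0$ and $\psi(-i)=\infty$. Since $1$ and $-i$ are not antipodal, $\zeta=\psi(0)$ has nonzero real part. Run the Loewner evolution with zero driving term in this chart for $t\in[0,1]$. It produces a slit $\ell\subset\DD$. Let $I(t)=\int_\DD Q_tY_t\,dA$. Since $|Q_tY_t|\le2P_t$, this function is in $L^2(0,1)$ by~\eqref{eq:had}.

In the coordinate $z=\psi(w)$, the integrand $Q_tY_t$ is odd under $z\mapsto-\bar z$ and has the sign of $\Re z$. The area element is a multiple of $|z-\bar\zeta|^{-4}$, which is strictly larger on one side of the imaginary axis than at the mirror points. Hence $I(t)\ne0$, and $I=\|I(\cdot)\|_{L^2(0,1)}$ is a positive absolute constant.

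Given a small $\eta>0$, choose a compact set $U_0\subset\DD\smallsetminus\ell$ such that
\[
\iint_{(\DD\smallsetminus U_0)^2}\bigl(1+\bigl|\log|w-w'|\bigr|\bigr)\,dA\,dA\le\eta^2.
\]

\emph{Step 3: building the room.} Let $\mathcal D\subset\HH$ be the disc with center $i/2$ and small radius $s$. Identify it with $\DD$ by $w\mapsto i/2+sw$, and let $U\subset\mathcal D$ correspond to $U_0$.

Define a simple curve $\ell_n$ as follows. It goes vertically from $0$ to the bottom of $\mathcal D$. It then travels clockwise along $\partial\mathcal D$ and stops at distance $1/n$ before closing the circle. There it turns back inside $\mathcal D$ and runs at distance $1/n$ from the arc just traced, until it meets the copy of $\ell$. Finally it follows $\ell$ to its end.

With probability $p(n,s)>0$, the curve $\gamma$ begins with a segment within distance $n^{-2}$ of $\ell_n$. Let $[t_1,t_2]$ be the time interval that corresponds to the last piece.

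Let $n\to\infty$. Seen from $i/2$, the domain $\Omega_{t_1}$ with its two marked points converges to the model disc, and $\gamma[t_1,t_2]$ converges to $\ell$. The exit from the room closes up, so $r_n=|\phi_{t_1}(f(i/2))|/|\zeta|\to0$. Consequently $r_n^{-2}(t_2-t_1)\to1$, and $r_n^{-1}\phi_{t_1+r_n^2t}$ converges to the model chart, uniformly on $U$ and in $t$. These statements concern curves in $\HH$ only, so they are uniform in $\Omega$.

\emph{Step 4: the drift in the room.} Let $\|\cdot\|$ be the norm of $L^2(t_1,t_2)$. On $\mathcal D$ we have $|f'|^2=\mu(1+O(s))$, and $G_{t_1}(z,z')\le C+\log^+(s/|z-z'|)$. So Step~3 and~\eqref{eq:had} give
\begin{gather*}
\|\lambda_t(U)\|\ge\mu s^2\bigl(I-C\eta-Cs-o(1)\bigr),\\
\|\Lambda_t(U)\|\le C\mu s^2,\qquad\|\Lambda_t(\mathcal D\smallsetminus U)\|\le C\eta\mu s^2.
\end{gather*}

Let $\omega(w)$ be the probability that Brownian motion from $w$ hits $\gamma[t_1,t_2]$ before leaving $\Omega_{t_1}$. By the strong Markov property and the bound on the diameter of $D_{10}$,
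\[
\int_{D_{10}}(G_{t_1}-G_{t_2})(w,w')\,dA(w')\le C\varepsilon\,\omega(w).
\]
As $n\to\infty$, $\omega\to0$ uniformly outside any neighborhood of $\overline{\mathcal D}$. So~\eqref{eq:had} gives $\|\Lambda_t(D_{10}\smallsetminus\mathcal D)\|=o(1)\varepsilon$. By~\eqref{eq:E}, $\|\Lambda_t(\Omega\smallsetminus D_{10})\|\le Cr_n\sqrt M\varepsilon$.

For $t\in[t_1,t_2]$ we have $\phi_t(U)\subset r_nV$, where the compact set $V$ depends only on $U_0$. Also $r_n\Lambda_t(U)\le C_Vs^2$. Thus~\eqref{eq:first} yields
\[
\|\lambda_t\|\ge\mu s^2\bigl(I-C\eta-C_Vs\bigr)-o(1)\sqrt M\varepsilon.
\]
Choose $\eta$ and then $s$ so that the bracket is at least $I/2$. Then choose $n$ depending on $M$. We obtain $J\ge c\varepsilon^2$ on an event whose probability depends only on $M$.
\end{proof}

\begin{proposition}\label{prop:lower}
If $a$ is a tip and $\cE=\infty$, then $\int_0^\infty\lambda_t^2\,dt=\infty$ holds $\PP$-almost surely, for every $h\in\cH_b$.
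\end{proposition}

\begin{proof}
By~\eqref{eq:far}, the assumptions are inherited by $\Omega_t$. By L\'evy's zero--one law, it therefore suffices to prove divergence with probability at least an absolute constant.

Let $\{w_j\}$ be a maximal $1$-separated subset of $\Omega\smallsetminus D_1$ in the hyperbolic metric. Write $\sigma_j,\epsilon_j,T_j,H_j,H_j'$ for the quantities and events attached to $w_j$. Comparison with an integral shows that, for each $j$, the sum of $Y(w_k)^3|\phi(w_j)-\phi(w_k)|^{-3}$ over $k\ne j$ with $Y(w_k)\le Y(w_j)$ is bounded.

Take finitely many weights $u_j\in[0,1]$ with $S=\sum u_j\sigma_j^3\ge1$. By~\eqref{eq:RZ}, $\EE(\sum u_j\mathbf 1_{H_j})^2\le CS^2$. So for any events $A_j\subset H_j$, the Paley--Zygmund inequality gives
\begin{equation}\label{eq:PZ}
\sum u_j\PP[A_j]\ge pS\quad\Longrightarrow\quad\PP\Bigl[\sum u_j\mathbf 1_{A_j}\ge\tfrac12pS\Bigr]\ge cp^2.
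\end{equation}

On $H_j'$, let $w_j'=\phi_{T_j}^{-1}(i|\phi_{T_j}(w_j)|)$. This point lies on the geodesic from the tip to $b$, at a bounded hyperbolic distance from $w_j$ in $\Omega_{T_j}$. In particular, $\rho_{T_j}(w_j')\asymp\rho(w_j)$.

\emph{Case 1: $\sum_{\rho(w_j)>\varrho}\sigma_j^3=\infty$ for some $\varrho\in(0,1)$.} By~\eqref{eq:hit} and~\eqref{eq:PZ}, with probability at least $c$ infinitely many of the corresponding events $H_j'$ occur. Their times $T_j$ tend to infinity. At each such time, the geodesic from the tip to $w_j'$ contains a point with $\rho_{T_j}=c\varrho$. Lemma~\ref{lem:room}(A) gives
\[
\PP\Bigl[\int_{T_j}^\infty\lambda_t^2\,dt\ge c(\varrho)\Bigm|\cF_{T_j}\Bigr]\ge c(\varrho).
\]
On the event that $\int_0^\infty\lambda_t^2\,dt<\infty$, these conditional probabilities tend to zero, by martingale convergence. So the integral diverges with probability at least $c$.

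\emph{Case 2: these sums are finite for all $\varrho$.} Since also $\cE(D_1)<\infty$, the set $F$ is almost surely relatively compact. Discard the indices with $\rho(w_j)>\varrho_0$, where $\varrho_0$ is an absolute constant ensuring that $\rho_{T_j}(w_j')\le1$ for the others. Then
\[
S_N=\sum_{w_j\in D_N}\epsilon_j^2\sigma_j^3\to\infty,\qquad\cE(D_N)\le CS_N+O(1),
\]
where $O(1)$ may depend on $\Omega$.

Fix a large absolute constant $M$, to be chosen below. On $H_j'$, apply Lemma~\ref{lem:room} in $\Omega_{T_j}$ at the point $w_j'$. Call the two integrals $J_j$ and $\bar J_j$. The balls involved lie within a bounded hyperbolic distance of the points $w_j$, so they have bounded overlap. For each $N$, one of the alternatives (A), (B) accounts for at least half of $\sum_{w_j\in D_N}\epsilon_j^2\PP[H_j']\ge cS_N$.

Suppose that this is (A) for arbitrarily large $N$. For such $N$, the implication~\eqref{eq:PZ} shows that $\int\lambda_t^2\,dt\ge c\sum J_j\ge c_M'S_N$ with probability at least $c_M'$, where $c_M'>0$ depends only on $M$. Letting $N\to\infty$ proves the claim.

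Otherwise it is (B) for all large $N$. Then~\eqref{eq:PZ} gives
\begin{equation}\label{eq:large}
\PP\Bigl[\int\Lambda_t^2\,\mathbf 1[\gamma(t)\in D_{CN}]\,dt\ge c_1MS_N\Bigr]\ge c_1,
\end{equation}
with $c_1$ independent of $M$. By scale invariance and transience, there are absolute constants $L,L'$ such that, with probability at least $1-c_1/4$, the following holds for $T=(LN)^2$. The curve does not visit $D_{CN}$ after time $T$, and $\{|\phi_t|<LN\}\subset D_{L'N}$ for all $t\le T$.

Apply Proposition~\ref{prop:upper} with $r=LN$ and $U=D_{L'N}$. By~\eqref{eq:Phi} and~\eqref{eq:trivial}, the expectation of $\int_U\Phi\epsilon^2d\nu$ is at most $CS_N+O(1)$. The term involving $F$ is finite and does not depend on $N$. So for large $N$, with probability greater than $1-c_1$, the integral in~\eqref{eq:large} is at most $C_2S_N$, where $C_2$ is absolute. This contradicts~\eqref{eq:large} if $M>C_2/c_1$.
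\end{proof}

\subsection{Proof of Theorem~\ref{thm}}
Propositions~\ref{prop:tight} and~\ref{prop:sde} give tightness, simplicity of the limits, and equation~\eqref{eq:sde}. By reversibility, all results above also apply to the reversed curve, with $h_a$ in place of $h_b$.

Choose the radii in Lemma~\ref{lem:ends} so that $\gamma_-$ and $\gamma_+$ are almost surely continuous functions of the curve under the laws considered below. Let $x_0=[0,ir]$. By Theorem~\ref{thm:massless} and the support theorem, $x_0$ is a limit of possible values of $\gamma_-$ in $\Od$. Pass to the limit in Lemma~\ref{lem:ends}, using~\eqref{eq:cond}. We obtain
\begin{equation}\label{eq:ends}
\QQ[\gamma_+\in\cdot\,]\asymp\QQ_{x_0}[\gamma_+\in\cdot\,],\qquad\PP[\gamma_+\in\cdot\,]\asymp\PP_{x_0}[\gamma_+\in\cdot\,].
\end{equation}
We also obtain that the law of $(\gamma_-,\gamma_+)$ under $\QQ$ is equivalent to the product of its marginals.

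\smallskip
(i) Let $\QQ$ and $\QQ'$ be two limits with the same $h_a$ and $h_b$, possibly coming from different approximations. They have the same conditional laws given $\gamma_-$, and the same conditional laws given $\gamma_+$. By~\eqref{eq:ends}, the two laws of $\gamma_+$ are equivalent. Hence $\QQ'\ll\QQ$. The density is a function of $\gamma_+$, and it is also a function of $\gamma_-$. Since the joint law of $\gamma_-$ and $\gamma_+$ is equivalent to a product measure, the density is constant. So $\QQ'=\QQ$. The last assertion of (i) follows from Lemma~\ref{lem:K}(i) and Corollary~\ref{cor:unique}.

\smallskip
(ii) If $\cE<\infty$, then $\rho(o_r)\to0$ at both ends, so the whole family converges by (i). By Corollary~\ref{cor:equiv} and~\eqref{eq:ends}, the laws of $\gamma_+$ under $\QQ$ and $\PP$ are equivalent. By Corollary~\ref{cor:equiv} for the reversed curve, so are the conditional laws given $\gamma_+$. Hence $\QQ$ and $\PP$ are equivalent.

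By Proposition~\ref{prop:upper}, $\int_0^\infty\lambda_t^2\,dt$ is finite almost surely under $\PP$, and therefore under $\QQ$. So~\eqref{eq:sde} holds from time $0$. Girsanov's theorem gives the formula for the density and the uniqueness in law.

\smallskip
(iii) Exchanging $a$ and $b$ if necessary, we may assume that $\cE(\Omega\smallsetminus D_1)=\infty$. Apply Proposition~\ref{prop:lower} in $\Omega\smallsetminus\gamma_-$. It shows that the densities~\eqref{eq:density}, started at time $\tau_r$, tend to zero $\PP$-almost surely as $R\to\infty$. Under $\QQ$ their reciprocals form a nonnegative supermartingale, so they almost surely do not tend to zero. Hence $\QQ$ and $\PP$ are mutually singular.\qed

\end{document}
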